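\documentclass[a4paper]{amsart}

\usepackage{amssymb}

\swapnumbers

\makeatletter
\def\section{\@startsection{section}{1}%
  \z@{.7\linespacing\@plus\linespacing}{.5\linespacing}%
  {\normalfont\bfseries\centering}}
\def\@secnumfont{\bfseries}
\makeatother

\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\hg}{\hat{\mathfrak g}}
\newcommand{\p}{\mathfrak p}
\newcommand{\G}{\mathcal G}
\newcommand{\PT}{\mathcal PT}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\ph}{\varphi}
\newcommand{\si}{\sigma}
\newcommand{\ep}{\varepsilon}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Aut}{\operatorname{Aut}}

\newtheorem*{prop*}{Proposition \thesubsection}
\newtheorem*{thm*}{Theorem \thesubsection}
\newtheorem*{lem*}{Lemma \thesubsection}
\newtheorem*{cor*}{Corollary \thesubsection}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark \thesubsection}

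\begin{document}

\title{Parabolic contact structures and chain preserving maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  A parabolic contact structure determines a family of curves
  transverse to the contact distribution, called chains. \v Cap and
  \v Z\'adn\'\i k proved that a chain preserving contact
  diffeomorphism between contact projective structures with vanishing
  contact torsion is an isomorphism. Similar results are known for
  some other torsion free structures. We prove this for parabolic
  contact structures of all types and with arbitrary torsion, and we
  do not assume the map to be contact, differentiable, or even
  continuous. An injective Borel map between manifolds of the same
  dimension which sends segments of chains onto segments of chains is
  a smooth isomorphism onto an open subset. An open family of chains
  suffices, unless both structures are contact projective. In that
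  case, such a family determines the subordinate projective structure,
  but in general not the contact distribution.
\end{abstract}

\maketitle

\section{Introduction}\label{1}
Parabolic contact structures are the geometries associated to contact
gradings of real simple Lie algebras. They include partially
integrable almost CR structures, Lagrangean contact structures, Lie
contact structures, contact projective structures, and geometries of
each of the five exceptional types. Each of them has a canonical
Cartan connection, and this singles out one unparametrized curve in
every direction transverse to the contact distribution, see
\cite{CSZ}. These curves are called chains, after the curves of Chern
and Moser \cite{CM} in CR geometry. A basic question is whether a map
which preserves the chains has to preserve the structure.

So far, this has been answered one type at a time. For diffeomorphisms
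of CR manifolds, the answer is due to Cheng \cite{Cheng}. \v Cap and
\v Z\'adn\'\i k treated contact diffeomorphisms of torsion free
Lagrangean contact and CR structures in \cite{CZ1}, and of contact
projective structures with vanishing contact torsion in Theorem 4.3 of
\cite{CZ2}. Locally flat Lie contact structures were dealt with in
\cite{Z}. Later, Cheng, Marugame, Matveev and Montgomery \cite{CMMM}
realized the chains of a CR structure as geodesics of a Kropina
metric. They deduced that an open family of chains determines the
structure, including its contact distribution. This was carried over
to integrable Lagrangean contact structures in \cite{MFMZ}. All these
results concern diffeomorphisms and assume that the torsion vanishes.
Torsion is a real obstacle to both methods. The construction of the
normal Cartan connection of the path geometry of chains in \cite{CZ1}
works only for torsion free structures, and by \cite{MS} the orthopath
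geometry of chains of an almost CR structure is variational only in
the integrable case.

In this article we remove the assumptions on the type, on the torsion,
and on the smoothness of the map. Consider two manifolds of the same
dimension with arbitrary parabolic contact structures, and an
injective Borel map between them which sends segments of chains onto
segments of chains. We prove that the two structures have the same
type and that the map is a smooth isomorphism onto an open subset, see
Theorem \ref{5.1}. In particular, every chain preserving homeomorphism
is an isomorphism. It is enough that an open family of chains be
preserved, unless both structures are contact projective. In that case
one obtains an isomorphism of the subordinate projective structures of
Fox \cite{Fox}.

The proof has two independent parts. In Section \ref{2} we derive the
differential equation of chains for all types at once. It differs from
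the geodesic equation of a linear connection by a cubic term with a
pole along the contact distribution. The residue is an algebraic
invariant of the Lie algebra, which does not see the torsion. In
Section \ref{3} we recover the structure from this residue, see
Theorem \ref{3.1}. We also show that the contact projective structures
are the only ones whose chains are geodesics of a connection, see
Corollary \ref{3.2}. The idea of detecting the contact distribution as
a singular set of the equation comes from \cite{CMMM}. Our cubic plays
the role of the component of the harmonic curvature used in \cite{CZ1}
and \cite{Z}.

The second part, in Section \ref{4}, is a regularity theorem for maps
which preserve a family of paths given in an open set of directions,
see Theorem \ref{4.6}. For homeomorphisms preserving the geodesics of
a spray, results of this kind go back to Brickell \cite{Br}, and there
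is a well known analog in Lorentzian geometry \cite{HKM}. For the
standard CR sphere, measurable chain preserving maps have been studied
in \cite{BI}, extending a theorem of E.~Cartan. The difficulty in our
setting is that the set of admissible directions is not compact.
Nearby points need not be joined by a short path, and it is not clear
in advance that the induced map on directions is continuous.

The main theorem is deduced in Section \ref{5}. There we also show by
examples that the contact projective exception does occur, and that it
is not enough to preserve maximal chains as point sets. We do not know
whether the measurability of the map can be dispensed with.

\section{Parabolic contact structures and chains}\label{2}
Manifolds are smooth, Hausdorff and second countable. Our reference
for parabolic geometries is \cite{CS}. When two structures are
compared, the objects belonging to the second one carry a hat.

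\subsection{Contact gradings}\label{2.1}
A \textit{contact grading} of a real simple Lie algebra $\g$ is a
grading $\g=\g_{-2}\oplus\dots\oplus\g_2$ such that $\dim\g_{-2}=1$,
$\dim\g_{-1}=2n\geq2$, and the bracket on $\g_{-1}$ is
non--degenerate. Put $\g_-=\g_{-2}\oplus\g_{-1}$ and
$\p=\g_0\oplus\g_1\oplus\g_2$. We use the following standard facts,
see Chapter 3 and Section 4.2 of \cite{CS}. The algebra $\g_0$ equals
$[\g_1,\g_{-1}]$ and acts faithfully on $\g_{-1}$. The space
$[\g_2,\g_{-2}]$ is spanned by the grading element $E$, which acts on
$\g_i$ by multiplication by $i$. We call $\g$ \textit{symplectic} if
it is isomorphic to $\mathfrak{sp}(2n+2,\R)$ with its contact grading.

Choose $0\neq e_-\in\g_{-2}$, and let $e_+\in\g_2$ be determined by
$[e_+,e_-]=E$. For $X\in\g_{-1}$ put $\bar X:=[e_+,X]$. The map
$X\mapsto\bar X$ is a bijection $\g_{-1}\to\g_1$ with inverse
$\ad(e_-)$. For $X,Y,W\in\g_{-1}$ we define
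$$
[X,Y]=\Om(X,Y)e_-,\qquad D(X,Y):=[\bar X,Y],\qquad
\{X,Y,W\}:=[D(X,Y),W],
$$
and we consider the cubic map and the quartic form
$$
C(X):=\{X,X,X\}=-\ad(X)^3(e_+),\qquad q(X):=\Om(C(X),X).
$$

The Jacobi identity gives
$[D(X,Y),e_-]=[[\bar X,e_-],Y]=-[X,Y]$. Since $D(X,Y)$ commutes with
$E=[e_+,e_-]$, it follows that
\begin{equation}\label{e:D}
  [D(X,Y),e_\pm]=\pm\Om(X,Y)e_\pm .
\end{equation}
Applying $\ad(e_+)$ to the definition of $\Om$, we get
$D(X,Y)-D(Y,X)=\Om(X,Y)E$. Together with the Jacobi identity for
$[\bar X,[Y,W]]$, this yields
\begin{equation}\label{e:triple}
\begin{aligned}
  \{X,Y,W\}-\{Y,X,W\}&=-\Om(X,Y)W,\\
  \{X,Y,W\}-\{X,W,Y\}&=-\Om(Y,W)X.
\end{aligned}
\end{equation}
Hence the derivative of $C$ at $X$ in direction $Y$ is
$3\{X,X,Y\}+3\Om(X,Y)X$. By \eqref{e:D}, the action of $D(X,X)$ is
skew with respect to $\Om$, so $\Om(\{X,X,Y\},X)=\Om(C(X),Y)$. We
conclude that
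\begin{equation}\label{e:grad}
  dq(X)(Y)=4\,\Om(C(X),Y).
\end{equation}

The next result belongs to the classical theory of Freudenthal and
symplectic triple systems, see \cite{YA} and \cite{DE}. We include a
proof of the version we need.

\begin{lem*}
  (1) Let $\g$ and $\hg$ be contact graded, and let
  $\ph:\g_-\to\hg_-$ be an isomorphism of graded Lie algebras such
  that $\ph(e_-)=\hat e_-$ and $\hat q\circ\ph=q$ on $\g_{-1}$. Then
  $\ph$ extends to an isomorphism $\g\to\hg$ of graded Lie algebras.

  \noindent
  (2) The conditions $q=0$, $C=0$, and $\g$ being symplectic are
  equivalent.
\end{lem*}
\begin{proof}
  (1) The map $\ph$ preserves $\Om$, so by \eqref{e:grad} it
  intertwines $C$ and $\hat C$. By polarization, $C$ determines the
  complete symmetrization of the triple product. By \eqref{e:triple},
  the difference between the triple product and its symmetrization
  depends only on $\Om$. Thus $\ph$ intertwines the triple products.

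  Now $\g_0$ is spanned by the elements $D(X,Y)$ and acts faithfully
  on $\g_{-1}$. Hence conjugation by $\ph$ defines an isomorphism
  $\ph:\g_0\to\hg_0$, which maps $D(X,Y)$ to $\hat D(\ph X,\ph Y)$ and
  $E$ to $\hat E$. Putting $\ph(\bar X):=\overline{\ph X}$ and
  $\ph(e_+):=\hat e_+$, we obtain a linear isomorphism $\g\to\hg$. The
  elements $A\in\g$ for which $\ph\circ\ad(A)=\ad(\ph A)\circ\ph$ form
  a subalgebra. This subalgebra contains $\g_{-1}$ by construction,
  and it contains $e_+$ by construction and \eqref{e:D}. Since
  $\g_{-1}$ and $e_+$ generate $\g$, the map $\ph$ is a homomorphism.

  \noindent
  (2) The first two conditions are equivalent by \eqref{e:grad}. In
  $\mathfrak{sp}(2n+2,\R)$, each matrix $X\in\g_{-1}$ satisfies
  $X^2=0$, so $\ad(X)^3=0$ and $C=0$. Conversely, if $q=0$, we apply
  (1) to an isomorphism from the Heisenberg algebra $\g_-$ onto the
  negative part of $\mathfrak{sp}(2n+2,\R)$.
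\end{proof}

\subsection{Parabolic contact structures}\label{2.2}
Put $G=\Aut(\g)$. Let $P\subset G$ be the subgroup preserving the
filtration defined by the grading, and let $G_0\subset P$ be the
subgroup preserving the grading. Then $P=\exp(\g_1)Q$, where
$Q:=G_0\exp(\g_2)$. A regular Cartan geometry $(\G\to M,\om)$ of type
$(G,P)$ induces a contact distribution $H\subset TM$. Each point of
$\G$ over $x\in M$ determines a \textit{frame}, that is, an
isomorphism of graded Lie algebras from $\g_-$ to
$(T_xM/H_x)\oplus H_x$ with the Levi bracket. The frames at $x$ that
arise in this way form one $G_0$--orbit.

If $\g$ is not symplectic, a \textit{parabolic contact structure of
type $\g$} is a contact distribution together with such a reduction of
the bundle of all frames to $G_0$. Each of these structures is induced
by a unique regular normal Cartan geometry, see Theorem 3.1.14 and
Section 4.2 of \cite{CS}. An \textit{isomorphism} is a contact
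diffeomorphism which preserves the reductions, after the two graded
Lie algebras have been identified. We have chosen $G_0$ as large as
possible, so almost CR structures are considered up to conjugation,
and Lagrangean contact structures up to an exchange of the two
subbundles. This is necessary, since the chains do not change under
these operations.

If $\g$ is symplectic, a parabolic contact structure of type $\g$ is a
co--oriented \textit{contact projective structure} in the sense of
\cite{Fox}, with arbitrary contact torsion. It is given by a contact
distribution and a family of curves tangent to it, the contact
geodesics. An isomorphism is a diffeomorphism which preserves these
two data. Theorem C of \cite{Fox} associates to such a structure a
regular Cartan geometry, whose structure group we extend to $P$.

In all cases, a \textit{chain} is a regular curve in $M$ which,
locally and up to parametrization, is the projection of a flow line of
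the vector field $\om^{-1}(e_-)$. Chains are transverse to $H$. We
will use the following result, which is Proposition 3.1 and Corollary
3.3 of \cite{CZ2}: for any contact projective structure, the chains
and the contact geodesics together are the unparametrized geodesics of
a projective structure, and this is the \textit{subordinate projective
structure} constructed in \cite{Fox}.

\subsection{The equation of chains}\label{2.3}
Let $\si:U\to\G$ be a local section. We write
$$
\si^*\om=\theta\,e_-+\beta+\om_0+\om_1+\om_2,
$$
where $\theta$ is a contact form, $\beta$ has values in $\g_{-1}$, and
$\om_i$ has values in $\g_i$. The pair $(\theta,\beta)$ trivializes
$TU$. Let $K:TU\to H|_U$ be the fiberwise cubic map defined by
$\beta(K(\xi))=C(\beta(\xi))$.

\begin{prop*}
  There is a linear connection $\nabla$ on $TU$ such that a curve $c$
  in $U$ transverse to $H$ is a chain if and only if
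  \begin{equation}\label{e:chain}
    \nabla_{c'}c'+\frac{K(c')}{3\,\theta(c')}\in\R c'.
  \end{equation}
\end{prop*}
\begin{proof}
  Condition \eqref{e:chain} is independent of the parametrization, so
  we may assume $\theta(c')=1$. Put $X:=\beta(c')$ and
  $A_i:=\om_i(c')$. If $c$ is a chain, it locally has a lift $u$ to
  $\G$ with $\om(u')\in\g_{-2}$. Write $u=\si(c)\exp(-Z)h$ for smooth
  curves $Z$ in $\g_1$ and $h$ in $Q$. The subalgebra
  $\g_{-2}\oplus\g_0\oplus\g_2$ is invariant under $\Ad(Q)$ and
  contains the Lie algebra of $Q$. Hence $\om$ also takes values in
  this subalgebra on the derivative of $\si(c)\exp(-Z)$. Modulo
  $\g_2$, these values are
  $$
  e^{\ad(Z)}(e_-+X+A_0+A_1)-Z'.
  $$
  The vanishing of the $\g_{-1}$--component says $X+[Z,e_-]=0$, that
  is, $Z=\bar X$. The vanishing of the $\g_1$--component then reads
  \begin{align*}
    \bar X'&=A_1+[\bar X,A_0]+\tfrac12\ad(\bar X)^2(X)
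    +\tfrac16\ad(\bar X)^3(e_-)\\
    &=A_1+[\bar X,A_0]+\tfrac13[\bar X,D(X,X)].
  \end{align*}
  By \eqref{e:D}, $D(X,X)$ commutes with $e_+$, so
  $[\bar X,D(X,X)]=-\overline{C(X)}$. Applying $\ad(e_-)$, we obtain
  \begin{equation}\label{e:ode}
    X'=-\tfrac13C(X)+[e_-,A_1+[\bar X,A_0]].
  \end{equation}

  Let $\Gamma$ be the symmetric bilinear bundle map with values in $H$
  defined by
  $$
  \beta(\Gamma(\xi,\xi))=\big[e_-,\,\theta(\xi)\om_1(\xi)
  +[\overline{\beta(\xi)},\om_0(\xi)]\big].
  $$
  Let $\nabla^0$ be the connection for which $\theta$ and $\beta$ are
  parallel, and put $\nabla:=\nabla^0-\Gamma$. For curves with
  $\theta(c')=1$, the left hand side of \eqref{e:chain} lies in $H$.
  So for such curves, \eqref{e:chain} is equivalent to the second
  order equation \eqref{e:ode}. Thus chains satisfy \eqref{e:chain}.

  Conversely, let $\xi\in T_xU$ satisfy $\theta(\xi)=1$. The flow line
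  of $\om^{-1}(e_-)$ through $\si(x)\exp(-\overline{\beta(\xi)})$
  projects to a chain tangent to $\xi$. By uniqueness of solutions of
  \eqref{e:ode}, every solution therefore is a chain.
\end{proof}

\begin{remark*}
  The curvature of $\om$ does not occur in this computation. Whatever
  the torsion of the structure is, it affects only $\nabla$ and not
  the singular term in \eqref{e:chain}.
\end{remark*}

\section{Recovering the structure from its chains}\label{3}
We now compare two parabolic contact structures on one manifold. This
settles the problem for diffeomorphisms. Only the second order jets of
the chains are needed.

\subsection{Structures with common chains}\label{3.1}
Suppose that $M$ carries parabolic contact structures of types $\g$
and $\hg$. We call $\xi\in T_xM\setminus(H_x\cup\hat H_x)$ a
\textit{common vector} if the two chains tangent to $\xi$ agree to
second order at $x$, as unparametrized curves.

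\begin{thm*}
  Assume that for each $x\in M$ the common vectors are Zariski dense
  in $T_xM$.

  \noindent
  (1) If at least one of $\g$ and $\hg$ is not symplectic, then
  $\g\cong\hg$ as graded Lie algebras, $H=\hat H$, and the two
  structures coincide.

  \noindent
  (2) If both are symplectic, then the subordinate projective
  structures coincide. The contact projective structures coincide if
  and only if $H=\hat H$.
\end{thm*}
\begin{proof}
  Apply Proposition \ref{2.3} to both structures near a point $x$, and
  put $\Delta(\xi):=3(\nabla_\xi\xi-\hat\nabla_\xi\xi)$. This is a
  quadratic map $T_xM\to T_xM$. Subtracting the two equations
  \eqref{e:chain} and clearing denominators, we see that
  \begin{equation}\label{e:poly}
    \Big(\theta(\xi)\hat\theta(\xi)\Delta(\xi)
    +\hat\theta(\xi)K(\xi)-\theta(\xi)\hat K(\xi)\Big)\wedge\xi=0
  \end{equation}
  for each common vector $\xi$. This is a polynomial equation, so it
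  holds on all of $T_xM$.

  \noindent
  (1) Suppose that $H_x\neq\hat H_x$. Then \eqref{e:poly} shows that
  $K(\xi)\wedge\xi=0$ for $\xi\in H_x\setminus\hat H_x$, and hence for
  all $\xi\in H_x$. Thus $C(X)\in\R X$ for all $X\in\g_{-1}$. This
  implies $q=0$, so $\g$ is symplectic by Lemma \ref{2.1}. By symmetry
  $\hg$ is symplectic, too, which contradicts our assumption. Hence
  $H=\hat H$ on all of $M$, and in particular the Levi brackets agree.

  Rescaling $\hat e_-$, we may assume that $\hat\theta=\theta$ at $x$.
  Let $u$ and $\hat u$ be the frames determined by $\si(x)$ and
  $\hat\si(x)$. Then $\ph:=\hat u^{-1}\circ u:\g_-\to\hg_-$ is an
  isomorphism of graded Lie algebras with $\ph(e_-)=\hat e_-$.
  Dividing the polynomial identity \eqref{e:poly} by $\theta(\xi)$ and
  then restricting to $H_x$, we get
  $(K(\xi)-\hat K(\xi))\wedge\xi=0$. This means that
  $\hat C(\ph X)-\ph(C(X))\in\R\,\ph X$ for all $X\in\g_{-1}$, and
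  therefore $\hat q\circ\ph=q$. By Lemma \ref{2.1}, $\ph$ extends to
  an isomorphism $\g\to\hg$. If we identify $\hg$ with $\g$ by any
  fixed graded isomorphism, then $\ph\in G_0$, so $u$ and $\hat u$ lie
  in the same $G_0$--orbit. Since $x$ was arbitrary, the two
  reductions agree.

  \noindent
  (2) Here $K=\hat K=0$. If $\nabla'$ represents the subordinate
  projective structure of the first geometry, then the chains are
  geodesics of both $\nabla$ and $\nabla'$. Hence
  $(\nabla_\xi\xi-\nabla'_\xi\xi)\wedge\xi=0$ for $\xi\notin H$, and
  by continuity for all $\xi$. So $\nabla$ has the same unparametrized
  geodesics as $\nabla'$, and likewise for the second geometry. Now
  \eqref{e:poly} says that $\Delta(\xi)\wedge\xi=0$ for all $\xi$, so
  $\nabla$ and $\hat\nabla$ have the same unparametrized geodesics.
  The contact geodesics are those among them which are tangent to the
  respective contact distribution, and the last claim follows.
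\end{proof}

\subsection{Chains and geodesics}\label{3.2}
By \cite{CZ2}, the chains of a contact projective structure are
geodesics of a linear connection. In \cite{CZ1} and \cite{Z} it was
shown that this fails for the structures considered there. The general
statement is as follows.

\begin{cor*}
  Suppose that, for a Zariski dense set of tangent vectors at one
  point, the chains of a parabolic contact structure agree to second
  order with the unparametrized geodesics of some linear connection.
  Then the structure is contact projective.
\end{cor*}
\begin{proof}
  Denote that connection by $\hat\nabla$. As in the proof of Theorem
  \ref{3.1}, we get $(\theta(\xi)\Delta(\xi)+K(\xi))\wedge\xi=0$ for
  all $\xi\in T_xM$. Restriction to $H_x$ gives $q=0$, and Lemma
  \ref{2.1} applies.
\end{proof}

\section{Regularity of path preserving maps}\label{4}
This section makes no use of contact geometry. We show that a
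measurable injection which preserves an open family of paths is
smooth. The plan is to prove continuity and then smoothness on a dense
open subset, and to propagate both along paths. The facts on Baire
category that we use can be found in Section 8 of \cite{Ke}.

\subsection{Paths in an open set of directions}\label{4.1}
Let $M$ be a manifold of dimension $m\geq3$, and let $N$ be an open
subset of the projectivized tangent bundle $\PT M$ which projects onto
$M$. A \textit{path geometry on $N$} is a family of unparametrized
regular curves, with one curve in each direction in $N$, which is
locally given by a smooth system of second order ODE's. By Proposition
\ref{2.3}, the chains of a parabolic contact structure form a path
geometry on the set $\mathcal P_0TM$ of directions transverse to $H$.

Fix a Riemannian metric on $M$, and let $\pi:S\to M$ be the space of
unit vectors whose direction lies in $N$. For $W\subset S$ we write
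$W_x:=W\cap\pi^{-1}(x)$. For $v\in S$, let $c_v$ be the maximal unit
speed path with $c_v'(0)=v$. Then $(v,t)\mapsto c_v'(t)$ is a smooth
local flow on $S$, and $c_{-v}(t)=c_v(-t)$.

In a chart, we have $c_v(t)=\pi(v)+t\,g(v,t)$, where $g$ is smooth and
$g(v,0)=v$. With the Euclidean norm of the chart, the map
$(v,t)\mapsto(\pi(v),g/|g|,t|g|)$ is a local diffeomorphism into
$\R^m\times S^{m-1}\times\R$ near $t=0$. This gives the first two of
the following facts. The third one follows by applying the
Kuratowski--Ulam theorem in the coordinates from (P2).

\smallskip\noindent
(P1) If $v_k\to v$ in $S$ and $0\neq t_k\to0$, then the line spanned
by the chord $c_{v_k}(t_k)-c_{v_k}(0)$ converges to $\R v$.

\smallskip\noindent
(P2) For $v\in S$, there are an open neighborhood $O$ of $v$ and
$\ep>0$ such that, for each $x\in\pi(O)$, the map
$(w,r)\mapsto c_w(r)$ is a diffeomorphism from
$O_x\times\{0<|r|<\ep\}$ onto an open subset of $M$. We call its
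inverse \textit{polar coordinates centered at $x$}. If $x=\pi(v)$ and
$z_s=x+sv+O(s^2)$, then for small $s\neq0$ the polar coordinates of
$z_s$ are defined, and they converge to $(v,0)$ as $s\to0$. Moreover,
for small $t\neq0$, the polar coordinates centered at $c_v(t)$ are
defined near $\pi(v)$, and at that point they equal $(c_v'(t),-t)$.

\smallskip\noindent
(P3) Let $B\subset M$ be comeager in a neighborhood of $z$. Then for a
dense set of vectors $v\in S_z$, there are both positive and negative
$t$ arbitrarily close to $0$ with $c_v(t)\in B$.

\smallskip
A \textit{segment} is the image under a path of a non--degenerate
compact interval on which the path is injective. Let $\hat M$ be a
second manifold of dimension $m$, with a path geometry on
$\hat N\subset\PT\hat M$. For the rest of this section we fix an
injective map $f:M\to\hat M$ which \textit{preserves paths}, in the
sense that it maps each segment onto a segment.

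The restriction of $f$ to a segment is a bijection between intervals
which maps subintervals onto subintervals. So it is monotone and hence
a homeomorphism. It follows that there are a unique map $F:S\to\hat S$
and a unique function $\tau$ such that $\tau(v,\cdot)$ is continuous
and strictly increasing, $\tau(v,0)=0$, and
\begin{equation}\label{e:F}
  f(c_v(t))=\hat c_{F(v)}(\tau(v,t)),\qquad
  F(c_v'(t))=\hat c\,'_{F(v)}(\tau(v,t))
\end{equation}
whenever $c_v(t)$ is defined. Clearly $F(-v)=-F(v)$. If $F(v)=F(w)$,
then $c_v$ and $c_w$ share an initial arc because $f$ is injective, so
$v=w$. Thus $F$ is injective. At this stage, nothing is known about
the dependence of $F$ and $\tau$ on $v$.

\subsection{The map on directions}\label{4.2}
Even for continuous $f$, the directions $F(v_k)$ might leave every
compact subset of $\hat S$ along a convergent sequence $v_k$. We first
show that this is the only way in which $F$ can fail to be continuous.

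\begin{lem*}
  Assume that $f$ is continuous.

  \noindent
  (1) If $v_k\to v$ in $S$ and $F(v_k)\to w$ in $\hat S$, then
  $w=F(v)$.

  \noindent
  (2) If in addition $t_k\to t$, and $c_v$ is injective on an open
  interval containing $0$ and $t$, then $\tau(v_k,t_k)\to\tau(v,t)$.

  \noindent
  (3) The map $F$ is continuous on a dense open subset $W=-W$ of $S$.
\end{lem*}
\begin{proof}
  We start with an observation. If $\delta,\ep>0$ are such that
  $\hat c_w(\delta)\notin f(c_v([0,\ep]))$, then
  $\tau(v_k,\ep)<\delta$ for large $k$. Otherwise, along a
  subsequence, there are $s_k\in[0,\ep]$ with $s_k\to s$ and
  $\tau(v_k,s_k)=\delta$. Passing to the limit in \eqref{e:F} then
  gives $f(c_v(s))=\hat c_w(\delta)$, a contradiction.

  \noindent
  (1) Choose $\delta>0$ such that $\hat c_w$ is injective on
  $[0,\delta]$. Since $\hat c_w(0)=f(c_v(0))$, the observation applies
  for small $\ep$. Passing to the limit in \eqref{e:F}, we get
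  $f(c_v([0,\ep]))\subset\hat c_w([0,\delta])$. So an initial arc of
  $\hat c_{F(v)}$ is an initial arc of $\hat c_w$, and $w=F(v)$.

  \noindent
  (2) Reversing directions and passing to subsequences, we may assume
  $t_k\geq0$. Choose $b>\ep>t$ such that $c_v$ is injective on
  $[0,b]$, and put $\delta:=\tau(v,b)$. As $f$ is injective,
  $\hat c_w$ is injective on $[0,\delta]$, and the observation shows
  that $\tau(v_k,t_k)\in[0,\delta]$ for large $k$. Any accumulation
  point $s$ of this sequence satisfies
  $\hat c_w(s)=f(c_v(t))=\hat c_w(\tau(v,t))$, so $s=\tau(v,t)$.

  \noindent
  (3) Write $\hat S$ as a countable union of compact sets $L_j=-L_j$.
  By (1), each $F^{-1}(L_j)$ is closed and $F$ is continuous on it. By
  Baire's theorem, the union $W$ of the interiors of these sets is
  dense.
\end{proof}

\subsection{Small triangles}\label{4.3}
We call $v\in S_x$ \textit{good} if the restriction
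$F:S_x\to\hat S_{f(x)}$ is a smooth local diffeomorphism near $v$. To
find good vectors, we use the local form of the fundamental theorem of
projective geometry, see \cite{Sh}: for $k\geq2$, a continuous
injective map from a connected open subset of $\R P^k$ to $\R P^k$
which sends collinear points to collinear points is the restriction of
a projective transformation.

\begin{lem*}
  If $f$ is continuous, then all vectors in the set $W$ from Lemma
  \ref{4.2} are good.
\end{lem*}
\begin{proof}
  Let $v_1,v_2,v_3\in W_x$ be pairwise linearly independent with
  $v_3=av_1+bv_2$, so $ab\neq0$. We work in charts around $x$ and
  $f(x)$. Put $x_s:=c_{v_1}(as)$, choose a smooth curve
  $v_2(s)\in S_{x_s}$ with $v_2(0)=v_2$, and put
  $z_s:=c_{v_2(s)}(bs)$. Then $z_s=x+sv_3+O(s^2)$. By (P2), we have
  $z_s=c_{v_3(s)}(r(s))$ with $v_3(s)\in S_x$, $v_3(s)\to v_3$ and
  $0\neq r(s)\to0$. So $x$, $x_s$ and $z_s$ are the vertices of a
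  small triangle of paths.

  The three vectors
  $$
  f(x_s)-f(x),\qquad f(z_s)-f(x_s),\qquad f(z_s)-f(x)
  $$
  are linearly dependent. By \eqref{e:F}, they are chords of the paths
  with initial vectors $F(v_1)$, $F(v_2(s))$ and $F(v_3(s))$. These
  initial vectors converge to $F(v_1)$, $F(v_2)$ and $F(v_3)$, since
  $F$ is continuous on $W$. By part (2) of Lemma \ref{4.2}, the
  lengths of the three arcs tend to zero. Hence (P1) shows that
  $F(v_1)$, $F(v_2)$ and $F(v_3)$ are linearly dependent.

  Thus $F$ induces a continuous injective map from an open subset of
  the projectivization of $T_xM$ to that of $T_{f(x)}\hat M$ which
  preserves collinearity. Since $m-1\geq2$, this map is locally the
  restriction of a projective isomorphism.
\end{proof}

\subsection{Locating a point by two paths}\label{4.4}
A point is determined by the directions in which it is seen from two
other points. This turns smoothness of $F$ on two fibers into
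smoothness of $f$.

\begin{lem*}
  Assume that $f$ is continuous. Let $v_1,v_2\in S_z$ be linearly
  independent, and suppose that for $i=1,2$ the vector $c_{v_i}'(-t)$
  is good for arbitrarily small $t>0$. Then $f$ is a smooth local
  diffeomorphism near $z$.

  In particular, a continuous $f$ is a local diffeomorphism on a dense
  open set.
\end{lem*}
\begin{proof}
  Fix $i$, choose a small $t>0$ such that $w:=c_{v_i}'(-t)$ is good,
  and put $x:=\pi(w)$. By (P2), we have polar coordinates
  $(\rho_i,r_i)$ centered at $x$ near $z$, which equal $(w,t)$ at $z$.
  By \eqref{e:F} and (P2) for $F(v_i)$, we also have polar coordinates
  $(\hat\rho_i,\hat r_i)$ centered at $f(x)$ near $f(z)$, which equal
  $(F(w),\tau(w,t))$ at $f(z)$.

  For $z'$ near $z$, the point $f(z')$ lies on the path with initial
  vector $F(\rho_i(z'))$, at the parameter
  $\tau(\rho_i(z'),r_i(z'))$. As $z'\to z$, this vector converges to
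  $F(w)$ because $w$ is good. By part (2) of Lemma \ref{4.2}, the
  parameter converges to $\tau(w,t)$. Hence near $z$ we have
  $$
  \hat\rho_i\circ f=F\circ\rho_i .
  $$
  The right hand side is smooth, and its derivative at $z$ has kernel
  $\R v_i$. So $(\hat\rho_1,\hat\rho_2)\circ f$ is a smooth immersion
  near $z$. The derivative of $\hat\rho_i$ at $f(z)$ has kernel
  $\R F(v_i)$. The vectors $F(v_1)$ and $F(v_2)$ are linearly
  independent, because $F$ is odd and injective. So
  $(\hat\rho_1,\hat\rho_2)$ is an embedding near $f(z)$. Since $f$ is
  continuous, it follows that $f$ is a smooth immersion near $z$.

  By Lemma \ref{4.3}, the hypothesis is satisfied at each point of the
  dense open set $\pi(W)$, with any two independent vectors
  $v_1,v_2\in W_z$.
\end{proof}

\subsection{Measurable maps}\label{4.5}
A set has the \textit{Baire property} if it differs from an open set
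by a meager set. These sets form a $\si$--algebra. A map is
\textit{Baire measurable} if the preimages of open sets have the Baire
property. In particular, Borel maps are Baire measurable. To obtain
continuity, we trap $f$ between its values at two points of a path,
much as one does with causal diamonds in Lorentzian geometry.

\begin{lem*}
  If $f$ is Baire measurable, then it is continuous on a dense open
  subset of $M$.
\end{lem*}
\begin{proof}
  Choose countably many charts $y_j$ on $\hat M$, and compact subsets
  $L_j$ of their domains, with the following property. For each
  nonzero tangent vector there is a $j$ such that its base point is
  interior to $L_j$ and all its components in the chart $y_j$ are
  positive. Write $a\leq_jb$ if $a,b\in L_j$ and $y_j(a)\leq y_j(b)$
  in each component. This is a closed relation on $\hat M$.

  For rational $\ep>0$, let $A_{j,\ep}$ be the set of all $v\in S$
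  such that $c_v$ is defined on $[-\ep,\ep]$ and
  $$
  f(c_v(s))\leq_jf(c_v(t))\quad\text{for }-\ep\leq s\leq t\leq\ep.
  $$
  By \eqref{e:F}, these sets cover $S$. Since $f$ is continuous along
  paths, it suffices to test rational $s$ and $t$. Each map
  $v\mapsto c_v(t)$ is a submersion, so it pulls back meager sets to
  meager sets. Hence each $A_{j,\ep}$ has the Baire property.
  Consequently, every nonempty open subset of $S$ contains a nonempty
  open set $W$ in which some $A=A_{j,\ep}$ is comeager. It suffices to
  prove that $f$ is continuous on $\pi(W)$.

  By the Kuratowski--Ulam theorem, the set $B$ of all $x\in\pi(W)$ for
  which $A_x$ is comeager in $W_x$ is comeager in $\pi(W)$. Let
  $z\in\pi(W)$, and let $V$ be a closed neighborhood of $f(z)$. By
  (P3), there are $v\in W_z$ and arbitrarily small $t_-<0<t_+$ with
  $x_\pm:=c_v(t_\pm)\in B$. We take them so small that
  $|t_\pm|<\ep$, that $c_v'(t_\pm)\in W$, and that the polar
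  coordinates centered at $x_\pm$ are defined near $z$. Then there is
  an open neighborhood $U$ of $z$ in which a comeager set of points
  $z'$ can be written as
  $$
  z'=c_{w_-}(r_-)=c_{w_+}(-r_+),\qquad w_\pm\in A_{x_\pm},\quad
  0<r_\pm<\ep.
  $$
  For these points we have
  \begin{equation}\label{e:squeeze}
    f(x_-)\leq_jf(z')\leq_jf(x_+).
  \end{equation}

  As $t_\pm\to0$, the points $f(x_\pm)\in L_j$ converge to $f(z)$, so
  $f(z)\in L_j$. Thus if $t_\pm$ are chosen small enough,
  \eqref{e:squeeze} forces $f(z')\in V$. So $f^{-1}(V)$ is comeager in
  $U$. By (P3), each point of $U$ is a limit, along a path, of points
  of $f^{-1}(V)$. Since $f$ is continuous along paths and $V$ is
  closed, we get $f(U)\subset V$. Hence $f$ is continuous at $z$.
\end{proof}

\subsection{The regularity theorem}\label{4.6}
It remains to pass from a dense open subset to the whole manifold.

\begin{thm*}
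  Let $M$ and $\hat M$ be manifolds of the same dimension $m\geq3$,
  with path geometries on open sets of directions as in \ref{4.1}. Let
  $f:M\to\hat M$ be an injective Baire measurable map which sends each
  segment onto a segment. Then $f$ is a smooth diffeomorphism onto an
  open subset of $\hat M$.
\end{thm*}
\begin{proof}
  By Lemma \ref{4.5}, $f$ is continuous on a dense open set. Applying
  Lemma \ref{4.4} to the restriction of $f$ to this set, we find a
  dense open set $U\subset M$ on which $f$ is a local diffeomorphism.
  Over $U$, the vector $F(v)$ is the normalization of $Tf\cdot v$. So
  $F$ is continuous on $\pi^{-1}(U)$, and all vectors in $\pi^{-1}(U)$
  are good.

  We claim that $f$ is continuous at each point $z\in M$. Let
  $z_k\to z$, and let $V$ be an open neighborhood of $f(z)$. By (P3),
  there are $v\in S_z$ and $t_-<0<t_+$ such that the points
  $x_\pm:=c_v(t_\pm)$ lie in $U$, the path $c_v$ is injective on
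  $[t_-,t_+]$, and $f(c_v([t_-,t_+]))\subset V$. Choose
  $v_k\in S_{z_k}$ with $v_k\to v$, and put
  $$
  w:=c_v'(t_-),\qquad w_k:=c_{v_k}'(t_-),\qquad
  \delta:=\tau(w,t_+-t_-).
  $$
  Since $x_-\in U$, we have $F(w_k)\to F(w)$. Hence
  $\hat c_{F(w_k)}([0,\delta])\subset V$ for large $k$, and
  $\hat c_{F(w_k)}(\delta)\to f(x_+)$. As $z_k=c_{w_k}(-t_-)$, the
  claim follows once we show that $\tau(w_k,-t_-)\leq\delta$ for large
  $k$.

  If this fails, then along a subsequence there are $s_k\in[0,-t_-]$
  with $\tau(w_k,s_k)=\delta$, so $f(c_{w_k}(s_k))\to f(x_+)$. Now $f$
  is injective, and it maps each neighborhood of $x_+$ onto a
  neighborhood of $f(x_+)$. Therefore $c_{w_k}(s_k)\to x_+$. But all
  accumulation points of this sequence lie in $c_v([t_-,0])$, which
  does not contain $x_+$. This contradiction proves the claim.

  Finally, for any $z\in M$, (P3) provides linearly independent
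  vectors $v_1,v_2\in S_z$ such that, for each $i$, we have
  $c_{v_i}(-t)\in U$ for arbitrarily small $t>0$. By Lemma \ref{4.4},
  $f$ is a local diffeomorphism near $z$. Since $f$ is injective, the
  proof is complete.
\end{proof}

\section{Chain preserving maps}\label{5}
We can now combine the results of the last two sections, and then
discuss how far the hypotheses can be weakened.

\subsection{The main theorem}\label{5.1}
As in \ref{4.1}, a segment of a chain is a compact embedded arc of it.
A homeomorphism maps segments of chains onto segments of chains if and
only if it maps chains to chains as unparametrized curves.

\begin{thm*}
  Let $M$ and $\hat M$ be manifolds of the same dimension, endowed
  with parabolic contact structures of arbitrary types and with
  arbitrary torsion. Let $f:M\to\hat M$ be injective and Baire
  measurable, for example continuous or Borel.

  \noindent
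  (1) Suppose that $f$ maps each segment of a chain onto a segment of
  a chain. Then the two structures have the same type, and $f$ is a
  smooth isomorphism of parabolic contact structures onto an open
  subset of $\hat M$.

  \noindent
  (2) Let $N\subset\mathcal P_0TM$ be an open subset which projects
  onto $M$. Suppose that the hypothesis of (1) holds just for those
  segments all of whose tangent lines lie in $N$. Then $f$ is a smooth
  diffeomorphism onto an open subset. If at least one of the
  structures is not contact projective, the conclusion of (1) still
  holds. If both are contact projective, then $f$ is an isomorphism of
  the subordinate projective structures onto its image, and it
  preserves the contact projective structures if and only if it
  preserves the contact distributions.
\end{thm*}
\begin{proof}
  (2) The chains define path geometries on $N$ and on
  $\mathcal P_0T\hat M$. By Theorem \ref{4.6}, $f$ is a diffeomorphism
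  onto an open subset. So we can pull back the second structure to
  $M$. Every nonzero vector whose direction lies in $N$ is a common
  vector of the two structures on $M$. In each tangent space these
  vectors form a nonempty open set, which is Zariski dense. Now
  Theorem \ref{3.1} gives all the claims.

  \noindent
  (1) Apply (2) with $N=\mathcal P_0TM$. It remains to see that $f$
  preserves the contact distributions. Each vector outside $H$ is
  tangent to a chain, so its image lies outside $\hat H$. Thus
  $(T_xf)^{-1}(\hat H_{f(x)})\subset H_x$, and these two hyperplanes
  must be equal.
\end{proof}

\begin{remark*}
  (1) Theorem 4.3 of \cite{CZ2} is the special case of part (1) in
  which $f$ is a contact diffeomorphism and both structures are
  contact projective with vanishing contact torsion. Part (2) contains
  the rigidity results for open families of chains from \cite{CMMM}
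  and \cite{MFMZ}.

  \noindent
  (2) The proof uses only that the Cartan connections are regular, and
  not that they satisfy a normalization condition. Moreover, the
  theorem can be applied on small open sets, so it shows that a
  locally injective map satisfying the other hypotheses of part (1) is
  a local isomorphism.
\end{remark*}

\subsection{On the hypotheses}\label{5.2}
Both of the following examples are built from the homogeneous model of
contact projective structures. This is the sphere $S^{2n+1}$ of rays
in a symplectic vector space $(\R^{2n+2},\langle\ ,\ \rangle)$, on
which $Sp(2n+2,\R)$ acts by automorphisms. Its chains are the great
circles transverse to $H$, see Section 2.2 of \cite{CZ2}.

First, the exception in part (2) of Theorem \ref{5.1} does occur. Let
$f$ be the action of an element of $SL(2n+2,\R)$ which does not
preserve $H$. Then $f$ satisfies the hypothesis of part (2), with $N$
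the set of directions transverse to both $H$ and $f^*H$.

Second, it is essential that chains are preserved as curves, and not
merely as subsets.

\begin{prop*}
  In each dimension $2n+1\geq3$, there is a non--differentiable
  homeomorphism between two locally flat contact projective manifolds
  which maps the set of points of each maximal chain onto the set of
  points of a maximal chain.
\end{prop*}
\begin{proof}
  Fix $0\neq a\in\R^{2n+2}$. Let $S_+$ be the open hemisphere defined
  by $\langle x,a\rangle>0$, and let $\Sigma$ be its boundary. The
  symplectic transvection $T(x):=x+\langle x,a\rangle a$ fixes
  $\Sigma$ pointwise and preserves $S_+$. Choose a small round open
  ball $B\subset S^{2n+1}$ which is centered at a point of $\Sigma$
  and contains neither of the rays of $\pm a$. Let
  $M\subset\R P^{2n+1}$ be the image of $S_+\cup B$.

  For $k=\pm1$ we define an atlas on $M$ with two charts, both with
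  values in $S^{2n+1}$. The first is the inclusion of $S_+$. The
  second is defined on $B$, and it is the identity on $B\cap S_+$ and
  $T^k$ on $B\setminus S_+$. The transition maps are the identity and
  $-T^k$, which lie in $Sp(2n+2,\R)$. So we obtain a locally flat
  contact projective manifold $M_k$. The identity map $M_1\to M_{-1}$
  is a homeomorphism. In the second charts, it is the identity on one
  side of $\Sigma$ and $T^{-2}$ on the other side. Hence it is not
  differentiable at the points of $B\cap\Sigma$.

  The maximal chains contained in $B\cap\Sigma$ are the same for both
  values of $k$. Any other maximal chain contains an open half great
  circle $\gamma\subset S_+$, with endpoints $\pm x\in\Sigma$. If
  neither endpoint lies in $B$, then $\gamma$ is a maximal chain of
  both structures. If $x\in B$, then in $M_k$ the chain $\gamma$ runs
  from $x$ to $-x$, which is the same point of $M$, and continues from
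  $x$ as $T^k(\gamma)$. So the points of the maximal chain form the
  set $\{x\}\cup\bigcup_{j\in\mathbb Z}T^j(\gamma)$, which does not
  depend on the sign of $k$.
\end{proof}

\begin{remark*}
  The one hypothesis whose necessity we cannot decide is Baire
  measurability. It is used only in Lemma \ref{4.5}. Hence a
  counterexample to Theorem \ref{5.1} without this hypothesis would
  have to be a map which is continuous along every chain of the given
  family but is not Baire measurable.
\end{remark*}

\begin{thebibliography}{99}

\bibitem{Br} F.~Brickell, \textit{On the differentiability of affine
    and projective transformations}, Proc. Amer. Math. Soc.
  \textbf{16} (1965), 567--574.

\bibitem{BI} M.~Burger, A.~Iozzi, \textit{A measurable Cartan theorem
    and applications to deformation rigidity in complex hyperbolic
    geometry}, Pure Appl. Math. Q. \textbf{4} (2008), 181--202.

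\bibitem{CS} A.~\v Cap, J.~Slov\'ak, \textit{Parabolic Geometries I:
    Background and General Theory}, Math. Surveys Monogr. 154, Amer.
  Math. Soc., 2009.

\bibitem{CSZ} A.~\v Cap, J.~Slov\'ak, V.~\v Z\'adn\'\i k, \textit{On
    distinguished curves in parabolic geometries}, Transform. Groups
  \textbf{9} (2004), 143--166.

\bibitem{CZ1} A.~\v Cap, V.~\v Z\'adn\'\i k, \textit{On the geometry
    of chains}, J. Differential Geom. \textbf{82} (2009), 1--33.

\bibitem{CZ2} A.~\v Cap, V.~\v Z\'adn\'\i k, \textit{Contact
    projective structures and chains}, arXiv:0810.2721.

\bibitem{Cheng} J.-H.~Cheng, \textit{Chain-preserving diffeomorphisms
    and CR equivalence}, Proc. Amer. Math. Soc. \textbf{103} (1988),
  75--80.

\bibitem{CMMM} J.-H.~Cheng, T.~Marugame, V.S.~Matveev, R.~Montgomery,
  \textit{Chains in CR geometry as geodesics of a Kropina metric},
  Adv. Math. \textbf{350} (2019), 973--999.

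\bibitem{CM} S.S.~Chern, J.K.~Moser, \textit{Real hypersurfaces in
    complex manifolds}, Acta Math. \textbf{133} (1974), 219--271.

\bibitem{DE} C.~Draper, A.~Elduque, \textit{Classification of real
    simple symplectic triple systems}, arXiv:2107.05882.

\bibitem{Fox} D.J.F.~Fox, \textit{Contact projective structures},
  Indiana Univ. Math. J. \textbf{54} (2005), 1547--1598.

\bibitem{HKM} S.W.~Hawking, A.R.~King, P.J.~McCarthy, \textit{A new
    topology for curved space--time which incorporates the causal,
    differential, and conformal structures}, J. Math. Phys.
  \textbf{17} (1976), 174--181.

\bibitem{Ke} A.S.~Kechris, \textit{Classical Descriptive Set Theory},
  Grad. Texts in Math. 156, Springer, 1995.

\bibitem{MFMZ} T.~Ma, K.J.~Flood, V.S.~Matveev, V.~\v Z\'adn\'\i k,
  \textit{Canonical curves and Kropina metrics in Lagrangian contact
    geometry}, arXiv:2301.09907.

\bibitem{MS} O.~Makhmali, K.~Sagerschnig, \textit{Parabolic
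    quasi-contact cone structures with an infinitesimal symmetry},
  arXiv:2302.02862.

\bibitem{Sh} B.~Shiffman, \textit{Synthetic projective geometry and
    Poincar\'e's theorem on automorphisms of the ball}, Enseign. Math.
  (2) \textbf{41} (1995), 201--215.

\bibitem{YA} K.~Yamaguti, H.~Asano, \textit{On the Freudenthal's
    construction of exceptional Lie algebras}, Proc. Japan Acad.
  \textbf{51} (1975), 253--258.

\bibitem{Z} V.~\v Z\'adn\'\i k, \textit{Lie contact structures and
    chains}, arXiv:0901.4433.

\end{thebibliography}

\end{document}
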